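\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbf Z}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\V{{\cal V}}
\def\eps{\varepsilon}
\def\Aut{{\rm Aut}}
\def\Diff{{\rm Diff}}

\title{Dense weakly homoclinic groups for generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryzhikov asked whether the weakly homoclinic group $WH(T)$ of a generic
automorphism $T$ of a probability space is trivial. We prove that it is dense
in the group of all automorphisms. The elements that we find move almost every
point to a mean asymptotic one, so a generic automorphism has no non-trivial
factor that is tight in the sense of Ornstein and Weiss. The same holds for a
generic Anosov--Katok diffeomorphism of the disc. We also prove that $WH(T)$ is
trivial for every non-rigid rank-one automorphism.
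\end{abstract}

\section{Introduction}

Let $\Aut$ be the group of automorphisms of a non-atomic standard probability
space $(X,\mu)$, with the weak topology. A property is generic if it holds on
a dense $G_\delta$-set. Following Gordin [G], one calls $S$ homoclinic to $T$
if $T^{-n}ST^n\to I$. The {\it weakly homoclinic group} $WH(T)$ consists of
all $S\in\Aut$ such that
$$T^{-n}ST^n\to I$$
as $n\to+\infty$ along a set of density one. An automorphism $T$ is rigid if
$T^{k_j}\to I$ for some $k_j\to\infty$. It has rank one if there is a sequence
of Rokhlin towers whose unions of levels approximate every measurable set.

The following facts are known.

(1) A homoclinic group can be ergodic when $T$ has zero entropy (King [Ki]).

(2) Ergodic Gaussian automorphisms and Poisson suspensions have ergodic groups
$WH(T)$ (Ryzhikov [R1]).

(3) For a mixing rank-one automorphism $WH(T)=\{I\}$ [R1]. Hence, by
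Bashtanov's theorem [B], this group is trivial for a generic {\it mixing}
automorphism.

A generic element of $\Aut$ also has rank one. Ryzhikov [R2, \S5, Problem 1]
asked whether its weakly homoclinic group is trivial. We show that the answer
is negative, and that among rank-one automorphisms this can happen only in the
presence of rigidity.

\medskip
{\bf Theorem.} {\it For a generic automorphism $T$ the group $WH(T)$ is dense
in $\Aut$; in particular, it is ergodic. This is also true for a generic
Anosov--Katok diffeomorphism of the disc. In both cases a generic $T$ has no
non-trivial tight factor. If $T$ has rank one and is not rigid, then
$WH(T)=\{I\}$.}
\medskip

Tightness was introduced by Ornstein and Weiss [OW] in connection with zero
entropy. A homeomorphism with an invariant measure is {\it tight} if, after a
null set is removed, the mean distance between the orbits of two distinct
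points never tends to zero.

Our proof uses powers $T^k$ that are close to the identity. Glasner and Weiss
[GW] showed that a generic $T$ is whirly: such powers carry a part of any set
of positive measure into any other. We need more. Pieces of these powers have
to form an injective map whose orbits shadow those of a prescribed power $T^m$
in the mean, on all time scales at once. We obtain this by the conjugation
method of Anosov and Katok [AK]. The combinatorial step, adding one prime
divisor to an integer, is a finite analogue of adding one point to a Poisson
configuration.

\section{Mean asymptotic points, small powers, shadowing}

To treat the measurable and the smooth cases together, we take for $X$ the
closed disc of diameter 1 with normalized area $\mu$. The weak topology is
given by the distance
$$\|S-S'\|=\int|Sx-S'x|\,d\mu,$$
and the metric $\|S-S'\|+\|S^{-1}-S'^{-1}\|$ is complete. Let $R_t$ be the
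rotation by the angle $2\pi t$.

\medskip
{\bf Two Baire spaces.} Let $\G$ be either $\Aut$ or the group $\Diff$ of
area-preserving $C^\infty$-diffeomorphisms of $X$ with the
$C^\infty$-topology. Denote by $\A$ the closure in $\G$ of the set
$$\{HR_tH^{-1}:\ H\in\G,\ t\in{\mathbf R}\}.$$
In the first case $\A=\Aut$, because the conjugacy class of an aperiodic
automorphism is dense [H]. In the second case $\A$ is the space of
Anosov--Katok diffeomorphisms. Weak mixing is generic in both spaces (see [H]
for the first and [AK], [FS] for the second). The inclusion $\A\to\Aut$ is
continuous.

\medskip
{\bf Mean distances.} For a given $T$ put
$$A_N(x,y)=\frac1{2N+1}\sum_{|n|\le N}|T^nx-T^ny|,$$
$$D(x,y)=\sup_{N\ge0}A_N(x,y),\qquad B(x,y)=\limsup_{N\to\infty}A_N(x,y).$$
These are pseudometrics, and $B\le D$. The points $x,y$ are {\it mean
asymptotic} if $B(x,y)=0$. Consider the group
$$MA(T)=\{S\in\Aut:\ B(x,Sx)=0\ \mbox{for almost all}\ x\}.$$
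Since
\begin{equation}\label{conj}
\|T^{-n}ST^n-I\|=\int|T^{-n}Sx-T^{-n}x|\,d\mu,
\end{equation}
we have $MA(T)\subset WH(T)\cap WH(T^{-1})$.

We write $|k|_T=\|T^k-I\|$, so that $|-k|_T=|k|_T$. For an ergodic $T$,
Birkhoff's theorem gives $B(x,T^kx)=|k|_T$ almost everywhere. We shall also
use the maximal inequality, valid for every automorphism $T$: if $g\ge0$ and
$g^*=\sup_N\frac1{2N+1}\sum_{|n|\le N}g\circ T^n$, then
\begin{equation}\label{max}
\mu(g^*>t)\le\frac2t\int g\,d\mu.
\end{equation}

By a {\it $T$-map} we mean an injective map $\phi x=T^{k(x)}x$, defined on a
measurable set, where $k(x)$ is measurable and takes finitely many values.
Such a map preserves the measure.

\medskip
{\bf Definition.} An automorphism $T$ satisfies {\it condition Sh} if for all
$m\in\Z$ and $\eps>0$ there is a $T$-map $\phi x=T^{k(x)}x$, with domain of
measure greater than $1-\eps$, such that on this domain
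$$|k(x)|_T<\eps,\qquad|\phi x-T^mx|<\eps,\qquad
D(\phi x,T^mx)<2|m|_T+\eps.$$

Fix $m$ and let $\eps\to0$ in this definition. Then for every bounded
measurable function $f$
\begin{equation}\label{meas}
\int_{{\rm dom}\,\phi}|f(\phi x)-f(T^mx)|\,d\mu\to0.
\end{equation}
This is clear for continuous $f$. The general case follows by approximation
in $L_1$, since $\phi$ and $T^m$ preserve the measure.

\section{Condition Sh implies that $MA(T)$ is dense}

In this section $T$ is ergodic and satisfies Sh. An involution $S\in\Aut$ is
called {\it $\delta$-small} if it is a $T$-map, $Sx=T^{k(x)}x$, with
$|k(x)|_T<\delta$ for all $x$. Then $B(x,Sx)<\delta$ almost everywhere,
although $S$ may be far from the identity.

\medskip
{\bf LEMMA 1.} {\it Let $S$ be a $\delta$-small involution and let $\eps>0$.
There is an $\eps$-small involution $S'$ such that, outside a set of measure
less than $\eps$,
$$|S'x-Sx|<\eps,\qquad D(S'x,Sx)<2\delta+\eps.$$}

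{\it Proof.} As $T$ is aperiodic, $k(Sx)=-k(x)$. For each positive value $m$
of $k$ put $C_m=\{x:k(x)=m\}$. The finitely many sets $C_m$, $T^mC_m$ are
disjoint, and $S$ is the identity outside their union.

For each such $m$ take $\phi_m$ from condition Sh, with a parameter
$\eta<\eps/2$ in place of $\eps$, and put
$$C'_m=\{x\in C_m\cap{\rm dom}\,\phi_m:\ \phi_mx\in T^mC_m\}.$$
By (\ref{meas}), $\mu(C_m\setminus C'_m)\to0$ as $\eta\to0$. Let $S'$ equal
$\phi_m$ on $C'_m$, equal $\phi_m^{-1}$ on $\phi_mC'_m$, and be the identity
elsewhere. This is an $\eps$-small involution. The required inequalities hold
on the sets $C'_m$ and at the fixed points of $S$.

Now let $y=\phi_mx$, $x\in C'_m$. Then $S'y=x$ and $Sy=T^{-m}\phi_mx$.
Shifting the window of summation by $m$, we get
$$A_N(S'y,Sy)\le A_N(T^mx,\phi_mx)+\frac m{2N+1}\le
2\delta+\eta+\frac\eps2\qquad(N\ge m/\eps).$$
Apply (\ref{meas}) to $f=T^{n-m}$ for the finitely many $n$ with
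$|n|\le m/\eps$. It shows that all the distances $|T^nS'y-T^nSy|$,
$|n|\le m/\eps$, are less than $\eps$ outside a set of $y$ whose measure
tends to zero with $\eta$. The remaining sets $C_m\setminus C'_m$ and
$T^mC_m\setminus\phi_mC'_m$ also have measure tending to zero. So a
sufficiently small $\eta$ proves the lemma.

\medskip
{\bf THEOREM 2.} {\it If $T$ is ergodic and satisfies Sh, then $MA(T)$ is
dense in $\Aut$.}
\medskip

{\it Proof.} Let $S_0$ be any involution that is a $T$-map. It is
$\eps_0$-small for $\eps_0=2$. Fix $\eps>0$ and put $\eps_j=2^{-j}\eps$ for
$j\ge1$. Lemma 1 gives $\eps_j$-small involutions $S_j$ such that
$$|S_{j+1}x-S_jx|<\eps_{j+1},\qquad D(S_{j+1}x,S_jx)<2\eps_j+\eps_{j+1}$$
outside a set of measure less than $\eps_{j+1}$. Then
$\|S_{j+1}-S_j\|\le2\eps_{j+1}$. Since $S_j^{-1}=S_j$, the sequence converges
in $\Aut$ to some $S$, and $\|S-S_0\|\le2\eps$.

For every $n$ we have $T^nS_i\to T^nS$ in measure. Along a subsequence this
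convergence holds almost everywhere for all $n$ at once. Passing to the limit
in each $A_N$ and then taking the supremum over $N$, we obtain
$$D(S_jx,Sx)\le\sum_{i\ge j}D(S_ix,S_{i+1}x).$$
By the Borel--Cantelli lemma the right-hand side tends to zero almost
everywhere as $j\to\infty$. Therefore
$$B(x,Sx)\le B(x,S_jx)+D(S_jx,Sx)\le\eps_j+D(S_jx,Sx)\to0.$$
Thus $S\in MA(T)$, and $S_0$ belongs to the closure of $MA(T)$.

Any involution $J\in\Aut$ is a limit of such involutions $S_0$. Indeed, the
set where $Jx\ne x$ splits into finitely many pairs of sets $C_i,JC_i$, all
of small diameter. By ergodicity and exhaustion, a $T$-map sends all but an
arbitrarily small part of $C_i$ into $JC_i$. These maps and their inverses,
completed by the identity, give an involution close to $J$. Finally, the
involutions generate a dense subgroup of $\Aut$. On the unit interval, for
example, the permutations of dyadic intervals are dense [H], and they are
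products of transpositions. The theorem follows.

\section{Open conditions that force Sh}

The distance $D$ involves infinitely many times, so we replace it by
conditions on finite pieces of orbits. For $m\in\Z$ and $\eps>0$ let
$\V(m,\eps)$ be the set of $T\in\Aut$ for which there are a finite set
$\K\subset\Z$, an integer $Q\ge1$ and a $T$-map $\phi x=T^{k(x)}x$,
$k(x)\in\K$, with the following properties:

\smallskip
(a) $|k|_T<\eps$ for all $k\in\K$;

\smallskip
(b) $\int g\,d\mu<\eps^2$, where
$g(x)=\max_{k\in\K}\bigl(A_Q(T^kx,T^mx)-2|m|_T\bigr)_+$;

\smallskip
(c) the domain of $\phi$ has measure greater than $1-\eps$, and on it
$$|\phi x-T^mx|<\eps,\qquad A_N(\phi x,T^mx)<2|m|_T+\eps\quad
\mbox{for all}\ N\le Q/\eps.$$

{\bf LEMMA 3.} {\it The sets $\V(m,\eps)$ are open. If $T\in\V(m,1/j)$ for all
$m\in\Z$ and $j\ge1$, then $T$ satisfies Sh.}
\medskip

{\it Proof.} The quantities in (a) and (b) are continuous in $T$. Put
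$E_k=\{x:k(x)=k\}$. For an automorphism $T'$ let $E'_k$ be the part of $E_k$
on which the inequalities of (c) hold with $T'$ in place of $T$ and $T'^kx$
in place of $\phi x$. These are finitely many strict inequalities between
functions that depend on $T'$ continuously in measure. Hence
$\mu(E_k\setminus E'_k)\to0$ as $T'\to T$, and for $T'$ near $T$
$$\mu\Bigl(\bigcup_{k\in\K}T'^kE'_k\Bigr)>1-\eps.$$
Keeping one preimage of each point of this union, we obtain a $T'$-map that
satisfies (c). So $\V(m,\eps)$ is open.

Let $T\in\V(m,\eps)$, $k\in\K$ and $N>Q/\eps$. A shift of the window $[-N,N]$
by at most $Q$ changes the average $A_N$ by less than $\eps$. Averaging over
these shifts gives
$$A_N(T^kx,T^mx)\le\eps+\frac1{2N+1}\sum_{|n|\le N}A_Q(T^{n+k}x,T^{n+m}x)
\le\eps+2|m|_T+g^*(x).$$
By (b) and (\ref{max}), $\mu(g^*>\eps)<2\eps$. Thus
$D(\phi x,T^mx)\le2|m|_T+2\eps$ on a part of the domain of measure greater
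than $1-3\eps$. This proves the lemma.

\section{Why the sets $\V(m,\eps)$ are dense}

For distinct primes $\ell_1,\dots,\ell_r$ put $P=\ell_1\cdots\ell_r$ and
identify $\Z_P$ with $\Z_{\ell_1}\times\dots\times\Z_{\ell_r}$. Let $\psi(i)$
be the number of zero coordinates of $i\in\Z_P$, that is, the number of the
primes $\ell_j$ that divide $i$.

\medskip
{\bf LEMMA 4.} {\it For every $\eta\in(0,1)$ there are distinct primes
$\ell_j>1+2/\eta$ and an injective map $\pi$ from a subset of $\Z_P$ with more
than $(1-\eta)P$ elements to $\Z_P$, such that $\pi(i)$ is obtained from $i$
by replacing one non-zero coordinate by zero. In particular,
$\psi(\pi(i))=\psi(i)+1$.}
\medskip

{\it Proof.} Put $\lambda=\sum_j1/\ell_j$ and $\Lambda=(1+\eta/2)\lambda$.
The series of reciprocals of the primes diverges, so $\lambda$ can be made
arbitrarily large. Consider a bipartite graph on two copies of $\Z_P$. If $i'$
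is obtained from $i$ by replacing a non-zero $j$-th coordinate by zero, join
$i$ on the left to $i'$ on the right by an edge of weight
$1/((\ell_j-1)\Lambda)$. The total weight at a left vertex is at most 1. At a
right vertex $i'$ it equals $\psi(i')/\Lambda$.

Delete the right vertices with $\psi>\Lambda$. Every vertex now carries weight
at most 1, so the size of any vertex cover is at least the total weight
$$w=\frac1\Lambda\sum_{i':\,\psi(i')\le\Lambda}\psi(i').$$
By K\"onig's theorem there is a matching with at least $w$ edges. The function
$\psi$ is a sum of independent indicators, with mean $\lambda$ and variance at
most $\lambda$. Hence $w/P\to(1+\eta/2)^{-1}>1-\eta$ as $\lambda\to\infty$.
For large $\lambda$ the matching is the required map $\pi$.

\medskip
{\bf LEMMA 5.} {\it For all $m$ and $\eps$ the set $\V(m,\eps)\cap\A$ is dense
in $\A$.}
\medskip

{\it Proof.} Fix a non-empty open set ${\cal O}\subset\A$ and a number
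$\eta>0$, small in terms of $\eps$ only.

\smallskip
{\bf A periodic starting point.} The set $\cal O$ contains an ergodic $T$. For
some $N_0$ it satisfies
\begin{equation}\label{erg}
\int\Bigl|\frac1{N_0}\sum_{n=0}^{N_0-1}|T^{n+m}x-T^nx|-|m|_T\Bigr|\,d\mu<\eta.
\end{equation}
This condition is open. So there are $H\in\G$ and an interval of numbers
$\beta$ for which $T_0=HR_\beta H^{-1}$ belongs to $\cal O$ and satisfies
(\ref{erg}). Choose a continuous map $H_0:X\to X$ with $\|H-H_0\|<\eta$. Then
choose $\beta=p/q$ in that interval, in lowest terms, with $q$ so large that
\begin{equation}\label{cont}
|H_0R_tz-H_0z|<\eta\qquad(z\in X,\ |t|\le1/q).
\end{equation}
Put
$$\kappa=|m|_{T_0},\qquad F(z)=|H_0R_{m\beta}z-H_0z|,\qquad
\bar F(z)=\int_0^1F(R_tz)\,dt.$$
Substitute $x=Hz$ in (\ref{erg}) for $T_0$, average over the rotations and
replace $H$ by $H_0$. This gives
\begin{equation}\label{mean}
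\int|\bar F-\kappa|\,d\mu<3\eta.
\end{equation}
Also $|F(R_tz)-F(z)|\le2\eta$ for $|t|\le1/q$.

\smallskip
{\bf The conjugation.} Take $P,\psi,\pi$ from Lemma 4. If $z$ has polar angle
$2\pi\theta$, put
$$i(z)=\lfloor qP\theta\rfloor\bmod P,\qquad Gz=R_{m\beta\psi(i(z))}z.$$
The function $i(z)$ is uniformly distributed and invariant under $R_{1/q}$.
So $G$ is an automorphism commuting with $R_{1/q}$. We choose $G'\in\G$ that
commutes with $R_{1/q}$ and satisfies $\|HG'-HG\|<\eta$.

For $\G=\Aut$ take $G'=G$. For $\G=\Diff$ use the coordinates $(\theta,v)$,
where $v\in[0,1]$ is the normalized square of the radius. Each sector
$a/q\le\theta<(a+1)/q$ is a unit square with coordinates $(s,v)$,
$s=q\theta-a$. Let $J$ be the quarter-turn $(s,v)\mapsto(1-v,s)$ of every such
square, and let
$$V(\theta,v)=(\theta+b(v),v),\qquad b(v)=m\beta\psi(\lfloor Pv\rfloor).$$
Then $G=J^{-1}VJ$. Approximate $b$ in measure by smooth functions with compact
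support in $(0,1)$. To approximate $J$ we use a lemma from [FS]: for every
small $\delta>0$ there is an area-preserving $C^\infty$-diffeomorphism of the
unit square that is the identity near the boundary and the quarter-turn on
$[\delta,1-\delta]^2$. The resulting approximations of $V$ and $J$ belong to
$\Diff$ and commute with $R_{1/q}$. Since $\Aut$ is a topological group, they
provide $G'$.

Put
$$\Theta=HG',\qquad E(z)=|\Theta z-H_0Gz|,\qquad
N_1=\lceil3(q+|m|)/\eta\rceil.$$
Then $\int E\,d\mu<2\eta$. For a multiple $L\ge N_1$ of $q$ define
$$\alpha=\beta+\frac1{qPL},\qquad U=R_\alpha,\qquad T=\Theta U\Theta^{-1}.$$
Since $G'$ commutes with $R_\beta$, we have $T\to T_0$ in $\A$ as
$L\to\infty$. Fix $L$ so large that
$$T\in{\cal O},\qquad\bigl||m|_T-\kappa\bigr|<\eta,\qquad
2(N_1+|m|)/L<\eta.$$
We shall prove that $T\in\V(m,\eps)$. Along an orbit of $U$ the index
$i(U^nz)$ is constant on consecutive {\it blocks} of $L$ times $n$, and it
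increases by 1 from each block to the next.

\smallskip
{\bf Small powers.} Let $\K$ consist of the numbers $k=Lu$, where $0<u<P$ and
$u$ has exactly one non-zero coordinate in $\Z_P$. Then $U^k=R_{u/(qP)}$ and
$i(U^kz)=i(z)+u$. The function
$$\sigma_k(z)=\psi(i(z)+u)-\psi(i(z))$$
takes the values $-1,0,1$. It is non-zero on a set of measure
$2/\ell_j<\eta$, where $j$ is the non-zero coordinate of $u$. By (\ref{cont}),
\begin{equation}\label{k}
|H_0GU^kz-H_0R_{\sigma_k(z)m\beta}Gz|<\eta.
\end{equation}
Consequently
$$|k|_T=\int|\Theta U^kz-\Theta z|\,d\mu\le2\int E\,d\mu+2\eta<6\eta,$$
which gives (a).

\smallskip
{\bf Comparison of two orbits.} For $k\in\K$ put
$\Phi_k(z)=|H_0GU^kz-H_0GU^mz|$. If the times $0$ and $m$ lie in the same
block of $z$, then $GU^mz=R_{m\alpha}Gz$. As $|m\alpha-m\beta|\le1/q$, for
such $z$ the inequalities (\ref{cont}) and (\ref{k}) give
\begin{equation}\label{one}
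\Phi_k(z)\le2\eta\quad\mbox{if}\ \sigma_k(z)=1,
\end{equation}
\begin{equation}\label{all}
\Phi_k(z)\le2\eta+F(Gz)+F(R_{-m\beta}Gz)\quad\mbox{in all cases}.
\end{equation}

Now let $z$ be arbitrary. Consider $q$ consecutive times $n$ such that all
these $n$ and $n+m$ lie in one block. The points $GU^nz$ have the form
$R_{t\alpha}z'$, $0\le t<q$, with $z'$ on the same circle as $z$. Since
$0\le t(\alpha-\beta)<1/q$, they lie one in each of $q$ equal arcs of this
circle. By (\ref{all}), the average of $\Phi_k(U^nz)$ over these times is at
most $2\bar F(z)+6\eta$.

An interval of $M$ times meets at most $M/L+2$ blocks. After at most $q+|m|$
times are discarded in each block, it splits into groups of $q$ times as
above. Since $\Phi_k\le1$, we conclude that
\begin{equation}\label{long}
\frac1{2N+1}\sum_{|n|\le N}\Phi_k(U^nz)\le2\bar F(z)+7\eta\qquad
(N\ge N_1,\ k\in\K).
\end{equation}
For $x=\Theta z$ we have
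\begin{equation}\label{trans}
|T^{n+k}x-T^{n+m}x|\le\Phi_k(U^nz)+E(U^{n+k}z)+E(U^{n+m}z).
\end{equation}
The rotation $U$ is periodic. Let $\bar E(z)$ be the mean of $E$ over the
$U$-orbit of $z$. By (\ref{long}) and (\ref{trans}),
$$\lim_{Q\to\infty}\max_{k\in\K}A_Q(T^kx,T^mx)\le
2\bar F(z)+7\eta+2\bar E(z).$$
Together with (\ref{mean}), this shows that the integral in (b) is less than
$20\eta$ for large $Q$. So (b) holds if $20\eta<\eps^2$.

\smallskip
{\bf The map $\phi$.} Let $Y$ be the set of $z$ such that $i(z)$ is in the
domain of $\pi$ and all times $|n|\le N_1+|m|$ lie in one block. Then
$\mu(Y)>1-2\eta$. For $z\in Y$ choose $u\in(0,P)$ congruent to
$\pi(i(z))-i(z)$ modulo $P$, and put
$$k(z)=Lu\in\K,\qquad\phi_0z=U^{k(z)}z.$$
On each level set of $i$ the map $\phi_0$ is a rotation, and
$i(\phi_0z)=\pi(i(z))$. Hence $\phi_0$ is injective, and
$\phi=\Theta\phi_0\Theta^{-1}$ is a $T$-map.

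For $z\in Y$ and $|n|\le N_1$ we have $\sigma_{k(z)}(U^nz)=1$. We use
(\ref{one}) for $N\le N_1$ and (\ref{long}) for $N>N_1$. By (\ref{trans}),
for $x=\Theta z$ and all $N$,
$$A_N(\phi x,T^mx)\le2\bar F(z)+7\eta+E^*(\phi_0z)+E^*(U^mz),$$
$$|\phi x-T^mx|\le2\eta+E^*(\phi_0z)+E^*(U^mz).$$
Here $E^*$ is the maximal function with respect to $U$. Remove from $Y$ the
points at which one of the three numbers $\bar F(z)-\kappa$, $E^*(\phi_0z)$,
$E^*(U^mz)$ exceeds $\sqrt\eta$. By (\ref{mean}), (\ref{max}) and the fact
that $\phi_0$ preserves the measure, the removed set has measure at most
$11\sqrt\eta$. On the rest of $Y$ the two right-hand sides are at most
$2|m|_T+9\eta+4\sqrt\eta$ and $2\eta+2\sqrt\eta$ respectively. For small
$\eta$ this gives (c), and the lemma is proved.

\medskip
Lemmas 3 and 5 show that a generic $T\in\A$ satisfies Sh. It is also ergodic,
so Theorem 2 applies.

\medskip
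{\bf THEOREM 6.} {\it Let $\A$ be $\Aut$ or the space of Anosov--Katok
diffeomorphisms of the disc. For a generic $T\in\A$ the group $MA(T)$, and
hence $WH(T)$, is dense in $\Aut$.}
\medskip

In particular, there are weakly mixing rank-one automorphisms with ergodic
weakly homoclinic groups.

\medskip
{\bf COROLLARY 7.} {\it A generic $T\in\A$ has the following properties.

1. Let $R$ be a homeomorphism of a compact metric space with an invariant
probability measure $\nu$, and let $(R,\nu)$ be a non-trivial measurable
factor of $T$. Then for any two sets $C,C'$ of positive measure there are mean
asymptotic points $y\in C$, $y'\in C'$. In particular, $(R,\nu)$ is not tight.

2. The group $WH(T)$ contains a conjugate of every ergodic automorphism.}
\medskip

{\it Proof.} 1. Let $f$ be the factor map. By Lusin's theorem it is uniformly
continuous on compact sets of measure arbitrarily close to 1. For $S\in MA(T)$
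and almost all $x$, the orbits of $x$ and $Sx$ visit such a set with frequency
equal to its measure. Hence $f(x)$ and $f(Sx)$ are mean asymptotic. By density
we can choose $S$ with $\mu(f^{-1}C\cap S^{-1}f^{-1}C')>0$, which gives the
required pair. Taking disjoint $C,C'$ inside a given set of full measure, we
see that the factor is not tight.

2. A countable dense subgroup of $MA(T)$ generates an ergodic equivalence
relation, whose full group lies in $MA(T)$. The full group of an ergodic
countable measure-preserving relation contains an ergodic automorphism $S$
[Ke, \S3]. By Dye's theorem [D], every ergodic automorphism has a conjugate
with the same orbits as $S$. This conjugate belongs to $MA(T)$.

\section{The role of rigidity}

Small powers were the only material in our construction. For rank-one
automorphisms they are necessary. The next theorem extends the result of [R1]
on mixing rank-one automorphisms. It covers, for example, all mildly mixing
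ones.

\medskip
{\bf THEOREM 8.} {\it If $T$ has rank one and is not rigid, then
$WH(T)=\{I\}$.}
\medskip

{\it Proof.} We have $c=\inf_{k\ne0}|k|_T>0$. Fix an integer $K>2/c$. Suppose
that $S\in WH(T)$ and $S\ne I$. Choose $\delta>0$ such that the set
$C=\{x:|Sx-x|>\delta\}$ has positive measure. After replacing $T$ by $T^{-1}$,
we get from (\ref{conj})
$$\frac1N\sum_{n=0}^{N-1}\int|T^nSx-T^nx|\,d\mu\to0.$$

Let $X_j$ be the rank-one towers and $h=h_j\to\infty$ their heights. All the
symbols $o(\cdot)$ below refer to $j\to\infty$ and are uniform in the points
considered. For $x\in X_j$ let $a(x)\in[0,h)$ be its level. Let $s(x)$ be the
time that its orbit spends outside $X_j$ between the current pass through the
tower and the next one. Let $W(a)\in X$ be the barycenter of level $a$. Put
$r(x)=|x-W(a(x))|$ on $X_j$ and $r(x)=1$ outside $X_j$. Then
$$\int r\,d\mu\to0,\qquad
\frac1h\int_{X_j}s\,d\mu=\mu(X\setminus X_j)\to0.$$
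So there are $\eps_j\to0$ and sets $Y_j$, $\mu(Y_j)\to1$, such that for
$x\in Y_j$ and $z\in\{x,Sx\}$
$$z\in X_j,\qquad r(z)\le\eps_j,\qquad s(z)\le\eps_jh,$$
$$\sum_{n=0}^{3h}r(T^nz)\le\eps_jh,\qquad
\sum_{n=0}^{3h}|T^nx-T^nSx|\le\eps_jh.$$
For $1\le e<h$ put $\Delta(e)=\frac1h\sum_{0\le a<h-e}|W(a+e)-W(a)|$. Then
\begin{equation}\label{nonrig}
c\le|e|_T\le\Delta(e)+e/h+o(1).
\end{equation}
We shall show that for large $j$ the function $s$ is constant on the set
$$Z_j=\{x\in C\cap Y_j:\ a(x)\le h/K\}.$$

{\bf An approximate period.} Let $x\in Z_j$, $a=a(x)$, $b=a(Sx)$. For large
$j$ we have $a\ne b$, because $|Sx-x|>\delta$. If $|b-a|\le h/K$, a comparison
of the current passes of $x$ and $Sx$ gives $\Delta(|b-a|)\le1/K+o(1)$. This
contradicts (\ref{nonrig}). Hence $b>a+h/K$. The next pass of $Sx$ therefore
begins when $x$ is at the level
$$e=a+h-b+s(Sx),\qquad0<e<h.$$

Put $M=h+s(x)$. Extend $W$ arbitrarily to a map $\Z_M\to X$, and define
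$$\Delta_M(t)=\frac1h\sum_{i\in\Z_M}|W(i+t)-W(i)|.$$
This function is even and subadditive on $\Z_M$, and
$\Delta(t)\le\Delta_M(t)$ for $1\le t<h$. During the next pass of $Sx$ the
orbit of $x$ runs through the positions $e,\dots,e+h-1$ modulo $M$. It follows
that $\Delta_M(e)=o(1)$.

By Dirichlet's principle one of the elements $e,2e,\dots,Ke$ is within
distance $M/K$ of zero in $\Z_M$. By (\ref{nonrig}) and subadditivity this
element is zero. So $e$ has order $d$ with $2\le d\le K$. The number $p=M/d$
is one of the multiples $e,\dots,(d-1)e$ in $\Z_M$. Therefore
$$\Delta_M(p)=o(1),\qquad p\le M/2.$$

{\bf Comparison of two periods.} Let $x'\in Z_j$ give the numbers $M',d',p'$
in the same way. Consider the function $g(i)=|W(i+p')-W(i)|$ on $\Z_M$. Its
sum over $0\le i<h-p'$ equals $h\Delta(p')=o(h)$. Since $h-p'\ge p-o(h)$, its
sum over $0\le i<p$ is also $o(h)$. Moreover,
$$\sum_{i\in\Z_M}|g(i+tp)-g(i)|\le2h\Delta_M(tp)=o(h)\qquad(0\le t<d).$$
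Hence $\Delta_M(p')=o(1)$, and so $\Delta_M(M'-M)=\Delta_M(d'p')=o(1)$. As
$|M'-M|=o(h)$, inequality (\ref{nonrig}) forces $M'=M$. Thus $s$ has a single
value $s_j$ on $Z_j$. (If $Z_j$ is empty, put $s_j=0$.)

\smallskip
{\bf Rigidity.} The sets $C_j=\{x\in X_j:a(x)\le h/K,\ s(x)\ne s_j\}$ satisfy
$\mu(C_j\triangle TC_j)\le2/h$. Since $T$ is ergodic, the mean ergodic theorem
gives $\mu(C_j\cap C)-\mu(C_j)\mu(C)\to0$. But $C_j\cap C$ is disjoint from
$Y_j$. Therefore $\mu(C_j)\to0$, and
$$\mu\{x\in X_j:s(x)\ne s_j\}\le K\mu(C_j)\to0.$$
If $s(x)=s_j$, the points $x$ and $T^{h+s_j}x$ lie on the same level. Hence
$|h+s_j|_T\to0$, which contradicts $c>0$. The theorem is proved.

\medskip
{\bf Concluding remarks. 1.} Rigidity and rank one do not imply that $WH(T)$
is non-trivial. An irrational rotation of the circle has both properties. It
is an isometry, so (\ref{conj}), written for the invariant metric, shows that
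its weakly homoclinic group is trivial.

\medskip
{\bf 2.} No rate of convergence can be prescribed in Theorem 6. Namely,
{\it given positive numbers $b_N\to0$, a generic $T\in\A$ satisfies
$$\limsup_{N\to\infty}\frac1{Nb_N}\sum_{n=1}^N\|T^{-n}ST^n-I\|=\infty
\qquad\mbox{for all}\ S\ne I.$$}
To see this, fix $j$. Consider the set of $T$ for which there are $h\ge1$ and
a multiple $N\ge j$ of $h$ such that $hb_N<1/j$ and $|n|_T<1/j$ for
$n=h,2h,\dots,N$. This set is open. It contains all conjugates of rational
rotations, so it is dense in $\A$. For the indicated $n$, formula (\ref{conj})
gives $\|T^{-n}ST^n-I\|\ge\|S-I\|-2/j$. Hence the normalized sum is at least
$j\|S-I\|-2$, and it remains to intersect these sets over $j$.

\medskip
{\bf 3. Problems.} (a) Describe the rigid rank-one automorphisms with
$WH(T)\ne\{I\}$ in terms of their cutting and stacking parameters.

(b) Is there a rank-one automorphism with $MA(T)=\{I\}$ and $WH(T)\ne\{I\}$?

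\begin{center}
{\bf References}
\end{center}

{\bf [AK]} D.\,V. Anosov, A.\,B. Katok. New examples in smooth ergodic theory.
Ergodic diffeomorphisms. Trans. Moscow Math. Soc. 23 (1970), 1--35.

{\bf [B]} A.\,I. Bashtanov. Generic mixing transformations are rank 1.
Math. Notes 93 (2013), 209--216.

{\bf [D]} H.\,A. Dye. On groups of measure preserving transformations. I.
Amer. J. Math. 81 (1959), 119--159.

{\bf [FS]} B. Fayad, M. Saprykina. Weak mixing disc and annulus
diffeomorphisms with arbitrary Liouville rotation number on the boundary.
Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 339--364.

{\bf [G]} M.\,I. Gordin. Homoclinic approach to the central limit theorem for
dynamical systems. Contemp. Math. 149 (1993), 149--162.

{\bf [GW]} E. Glasner, B. Weiss. Spatial and non-spatial actions of Polish
groups. Ergodic Theory Dynam. Systems 25 (2005), 1521--1538.

{\bf [H]} P.\,R. Halmos. Lectures on ergodic theory. Math. Soc. Japan, 1956.

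{\bf [Ke]} A.\,S. Kechris. Global aspects of ergodic group actions.
Math. Surveys and Monographs 160, Amer. Math. Soc., 2010.

{\bf [Ki]} J.\,L. King. On M. Gordin's homoclinic question.
Internat. Math. Res. Notices (1997), no. 5, 203--212.

{\bf [OW]} D. Ornstein, B. Weiss. Mean distality and tightness.
Proc. Steklov Inst. Math. 244 (2004), 295--302.

{\bf [R1]} V.\,V. Ryzhikov. Weakly homoclinic groups of ergodic actions.
Trans. Moscow Math. Soc. 80 (2019); arXiv:1901.09028.

{\bf [R2]} V.\,V. Ryzhikov. Generic properties of ergodic automorphisms.
arXiv:2407.18236 (2024).

\end{document}
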